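# Weakly positive representations are directed Anosov: a proof by linear algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim, Tan and Zhang proved that a representation which is weakly positive along a path-symmetric finite directed graph is directed Anosov. We give a short elementary proof, which works for every finite directed graph and gives explicit constants. In suitable bases, each edge acts by a matrix whose minors of any given size all have the same sign. The singular value gaps then follow from one observation: the all-ones matrix kills antisymmetric tensors.

## 1. The theorem

### Definitions

We use the definitions of [KTZ], written in an orthonormal basis $e_1,\dots,e_n$ of $\mathbb R^n$, $n\ge2$.

Let $\Delta_{I,J}(g)$ be the minor of $g$ with rows $I=\{i_1<\dots<i_k\}$ and columns $J=\{j_1<\dots<j_k\}$. Write $I\le J$ if $i_s\le j_s$ for all $s$. A matrix is *totally positive* if all its minors are positive.

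Let $U$ be the set of upper unitriangular matrices $u$ with $\Delta_{I,J}(u)>0$ for all $I\le J$. The other minors of $u$ vanish by triangularity. Let $w$ be the involution $e_i\mapsto e_{n+1-i}$, and put $L=wUw=U^{\mathsf T}$.

Let $E^+$ and $E^-$ be the complete flags whose $k$-dimensional subspaces are $\langle e_1,\dots,e_k\rangle$ and $\langle e_{n-k+1},\dots,e_n\rangle$. Their stabilizers are the upper and the lower triangular matrices respectively, and $w$ exchanges them. A tuple of flags is *positive* if it has the form
$$g\cdot(E^-,\ u_1E^-,\ u_1u_2E^-,\ \dots,\ u_1\cdots u_rE^-,\ E^+),\qquad g\in \mathrm{GL}_n(\mathbb R),\quad u_i\in U .$$
For a positive triple $(F,H,K)$, put
$$\mathfrak U(F,H,K)=\{G:(F,G,H,K)\text{ is positive}\}.$$

Let $\Lambda$ be a finite directed graph and $R$ a map from its vertices to a group $\Gamma$. Given a representation $\rho:\Gamma\to\mathrm{PGL}_n(\mathbb R)$, let $f_a\in\mathrm{GL}_n(\mathbb R)$ be a lift of $\rho(R(a))$. Then $\rho$ is *$(R,\Lambda)$-weakly positive* if each vertex $a$ can be assigned a positive triple $(F_a,H_a,K_a)$ so that, for every edge $a\to b$:

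- **(W1)** $f_a\,\mathfrak U(F_b,H_b,K_b)\subset\mathfrak U(F_a,H_a,K_a)$;
- **(W2)** $(F_a,f_aF_b,f_aH_b,H_a)$ or $(F_a,f_aH_b,f_aF_b,H_a)$ is positive.

Let $\sigma_1\ge\sigma_2\ge\cdots$ denote singular values. The $k$-th simple root of the Cartan projection of $g$ is
$$\operatorname{gap}_k(g)=\log\frac{\sigma_k(g)}{\sigma_{k+1}(g)}.$$

**Theorem.** *Let $\Lambda$ be any finite directed graph, and let $\rho$ be $(R,\Lambda)$-weakly positive. There are $\kappa,\kappa'>0$ such that*
$$\operatorname{gap}_k\big(\rho(R(p_1)\cdots R(p_m))\big)\ \ge\ \kappa m-\kappa'$$
*for every directed ray $p_1\to p_2\to\cdots$ in $\Lambda$, every $m\ge0$ and every $1\le k<n$.*

A representation is *$(R,\Lambda)$-directed Anosov* if such a bound holds along the directed rays that give quasi-geodesics in $\Gamma$, with $\kappa,\kappa'$ allowed to depend on the quasi-geodesic constants. So the Theorem contains the main theorem of [KTZ] (Theorem 1.3 there, restated as Theorem 4.1).

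### Previous work

Burelle and Treib [BT] proved the case of purely hyperbolic Schottky groups. They use a contracted metric on intervals of flags, a boundary map, and a characterization of Anosov representations due to Kapovich, Leeb and Porti.

Kim, Tan and Zhang [KTZ] proved the Theorem when $\Lambda$ is *path-symmetric*, meaning that a path from $a$ to $b$ exists only if one from $b$ to $a$ does. I know of no other proof of their theorem in the literature. Their proof has two main parts:

1. Nested domains collapse to points. This uses Fock–Goncharov coordinates, cross ratio inequalities, and Frenet curves supplied by theorems of Labourie, Guichard and Bonahon–Dreyer.
2. Orbits stay near flats of the symmetric space, which upgrades divergence of the gaps to linear growth. Path-symmetry is used here.

There is also a general route from strictly nested cones to singular value gaps. It goes through the Birkhoff–Hopf contraction theorem [Bi, Ho] or through dominated splittings [BG, BPS]. See [BDL] for a recent version, and [Wa] for the relation of domination to directed Anosov representations. To follow that route here, one must first extract nested cones from (W1) and (W2), and then prove or quote a contraction theorem.

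### What is new

The proof below consists of three short lemmas. It needs no invariant metric, cross ratio, limit map, invariant splitting or compactness argument, and it replaces the contraction theorem by a single entrywise inequality. It also removes path-symmetry and gives explicit $\kappa$ and $\kappa'$.

The link between positive flags and totally positive matrices comes from Lusztig [Lu] and Fock–Goncharov [FG], and is also central in [BT]. The only property of positivity that we use, beyond its definition, is the following symmetry.

> **(Rev)** A positive triple or quadruple of flags remains positive when its order is reversed.

This is part of the dihedral invariance of positivity [FG, §5]; see also [BCL, Proposition 3.4]. The appendix gives a direct proof, so no result about positivity has to be taken on trust.

## 2. Products of positive matrices

**Lemma 1.** *Let $N\ge2$ and $0<\varepsilon<1$. If $X_1,\dots,X_m$ are $N\times N$ matrices with entries in $[\varepsilon,1]$, then $X=X_1\cdots X_m$ satisfies*
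$$\sigma_2(X)\le(1-\varepsilon^2)^m\,\sigma_1(X).$$

*Proof.* The entries of $X_j\otimes X_j$ lie in $[\varepsilon^2,1]$. Subtract $\varepsilon^2$ from each of them and call the resulting matrix $Y_j$. Then $0\le Y_j\le(1-\varepsilon^2)\,X_j\otimes X_j$ entrywise. Hence $Y=Y_1\cdots Y_m$ satisfies
$$0\le Y\le(1-\varepsilon^2)^m\,X\otimes X\qquad\text{entrywise.}$$

Let $W\subset\mathbb R^N\otimes\mathbb R^N$ be the space of antisymmetric tensors. Each $X_j\otimes X_j$ preserves $W$. The coordinates of an antisymmetric tensor sum to zero, so $Y_j$ agrees with $X_j\otimes X_j$ on $W$. Thus $Y$ agrees with $X\otimes X$ on $W$.

The Euclidean operator norm of a nonnegative matrix is monotone in its entries. Therefore
$$\sigma_1(X)\sigma_2(X)=\big\|(X\otimes X)|_W\big\|\le\|Y\|\le(1-\varepsilon^2)^m\|X\otimes X\|=(1-\varepsilon^2)^m\sigma_1(X)^2.\qquad\square$$

The statement of Lemma 1 is classical: it follows from [Bi, Ho], with a better constant. Subtracting a constant minorant is Doeblin's device from the theory of Markov chains. I have not seen it applied to the tensor square in this way.

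## 3. Nested domains give totally positive matrices

Put $D=UE^-$. A diagonal matrix whose diagonal entries all have the same sign normalizes $U$ and fixes $E^-$, so it preserves $D$.

Call a line *positive* if it is spanned by a vector with positive coordinates. The line of the flag $uE^-$ is spanned by the last column of $u$, so it is positive. Since positive diagonal matrices preserve $D$,
$$\text{the lines of the flags in $D$ are exactly the positive lines.}\tag{1}$$

**Lemma 2.**

*(a) $wD=D$; that is, $LE^+=UE^-$.*

*(b) For each positive triple $(F,H,K)$ there is $g\in\mathrm{GL}_n(\mathbb R)$ with $gE^-=F$, $gE^+=H$ and $gD=\mathfrak U(F,H,K)$.*

*Proof.* (a) Let $G\in D$. Reverse the positive triple $(E^-,G,E^+)$ and apply $w$. This shows that $(E^-,wG,E^+)$ is positive, so it equals $d\cdot(E^-,uE^-,E^+)$ for some $u\in U$ and some $d$, necessarily diagonal. The lines of $wG$ and $uE^-$ are both positive, so the diagonal entries of $d$ have the same sign. Hence $wG\in dD=D$. So $wD\subset D$, and equality follows from $w^2=1$.

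(b) By (Rev), $(K,H,F)$ is positive. After translating by an element of $\mathrm{GL}_n(\mathbb R)$, we may assume that $(K,H,F)=(u^{-1}E^-,E^-,E^+)$ with $u\in U$. We show that $\mathfrak U(F,H,K)=D$. Then $g=w$ works, by (a).

By (Rev), $G\in\mathfrak U(F,H,K)$ if and only if $(K,H,G,F)$ is positive. This means that
$$(u^{-1}E^-,\ E^-,\ G,\ E^+)=d\cdot(u_1^{-1}E^-,\ E^-,\ u_2E^-,\ E^+)$$
for some $d\in\mathrm{GL}_n(\mathbb R)$ and $u_1,u_2\in U$. If $G\in D$, this holds with $d=1$ and $u_1=u$.

Conversely, suppose it holds. Then $d$ is diagonal. The matrix $udu_1^{-1}d^{-1}$ is upper unitriangular and fixes $E^-$, so it is the identity. Comparing superdiagonal entries in $u=du_1d^{-1}$ shows that the diagonal entries of $d$ have the same sign. Hence $G\in dD=D$. $\square$

**Lemma 3.** *Let $M\in\mathrm{GL}_n(\mathbb R)$. If $MD\subset D$ and $(E^-,ME^-,ME^+,E^+)$ is positive, then $M$ or $-M$ is totally positive.*

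*Proof.* By (1), $M$ maps positive lines to positive lines. The open positive orthant is connected, so after replacing $M$ by $-M$ if necessary, $M$ maps it into itself. The entries of $M$ are then nonnegative.

Write
$$(E^-,ME^-,ME^+,E^+)=d\cdot(E^-,uE^-,uvE^-,E^+)$$
with $u,v\in U$. Again $d$ is diagonal. By Lemma 2(a), $vE^-=lE^+$ for some $l\in L$. Put $T=ul$. Then $ME^-=dTE^-$ and $ME^+=dTE^+$, so $M=dTd'$ with $d'$ diagonal.

The matrix $T$ is totally positive. Indeed, for $|I|=|J|=k$, all terms of the Cauchy–Binet sum
$$\Delta_{I,J}(ul)=\sum_S\Delta_{I,S}(u)\,\Delta_{S,J}(l)\tag{2}$$
are nonnegative, and the term $S=\{n-k+1,\dots,n\}$ is positive.

Now $0\le M_{ij}=d_iT_{ij}d'_j$ forces $d_id'_j>0$ for all $i,j$. So each minor of $M$ is a positive multiple of the corresponding minor of $T$. $\square$

## 4. Proof of the Theorem

For each vertex $a$, choose $g_a$ for the triple $(F_a,H_a,K_a)$ as in Lemma 2(b). For each edge $a\to b$, put
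$$M_{ab}=g_a^{-1}f_a\,g_b .$$
By Lemma 2(a) and (W1), $M_{ab}wD=M_{ab}D\subset D$. By (W2), one of $M_{ab}$ and $M_{ab}w$ therefore satisfies the hypotheses of Lemma 3. Right multiplication by $w$ permutes the $k\times k$ minors and multiplies them all by $(-1)^{k(k-1)/2}$. So in either case, **for each $k$, the $k\times k$ minors of $M_{ab}$ are nonzero and have the same sign.**

These minors are the entries of $\wedge^kM_{ab}$. As $\Lambda$ is finite, there is $\varepsilon\in(0,1)$ such that every $\wedge^kM_{ab}$ is a nonzero multiple of a matrix with entries in $[\varepsilon,1]$.

Given a directed ray $(p_j)$, put $P=M_{p_1p_2}\cdots M_{p_mp_{m+1}}$. The two largest singular values of $\wedge^kP$ are $\sigma_1\cdots\sigma_{k-1}\sigma_k$ and $\sigma_1\cdots\sigma_{k-1}\sigma_{k+1}$, where $\sigma_i=\sigma_i(P)$. Scalars do not affect their ratio, so Lemma 1 gives
$$\operatorname{gap}_k(P)=\operatorname{gap}_1(\wedge^kP)\ge-m\log(1-\varepsilon^2)\ge\varepsilon^2m .$$

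Finally, the product telescopes:
$$f_{p_1}\cdots f_{p_m}=g_{p_1}\,P\,g_{p_{m+1}}^{-1}.$$
Multiplying by a matrix $g$, on either side, changes each singular value by a factor between $\|g^{-1}\|^{-1}$ and $\|g\|$. Choose $C>1$ with $\|g_a\|\,\|g_a^{-1}\|\le C$ for all $a$. Then
$$\operatorname{gap}_k(f_{p_1}\cdots f_{p_m})\ \ge\ \varepsilon^2m-2\log C .$$
This proves the Theorem, with $\kappa=\varepsilon^2$ and $\kappa'=2\log C$. $\blacksquare$

One can take $\varepsilon$ to be the smallest ratio of two minors of the same size of the same matrix $M_{ab}$.

## Appendix. A direct proof of (Rev)

This appendix is only for readers who prefer not to quote (Rev). The arguments are classical, going back to Fekete and Cryer (see [Pi]), and do not use Lemmas 1–3.

**Triples.** We first show that $UE^-\subset LE^+$. Write $[k]=\{1,\dots,k\}$, and let $u\in U$. The minors $\Delta_{I,[k]}(uw)$ are nonzero, with a sign that depends only on $k$. Gaussian elimination therefore gives $uw=lb$ with $l$ lower unitriangular and $b$ upper triangular. Then $uE^-=lE^+$, and
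$$\Delta_{I,[k]}(l)=\frac{\Delta_{I,[k]}(uw)}{\Delta_{[k],[k]}(uw)}>0 .$$

Write $\Delta_{I,J}$ for the minors of $l$. They vanish unless $I\ge J$. We prove that $\Delta_{I,J}>0$ for $I\ge J$, by induction on $|J|$ and then on $\max J-\min J$.

If $J=\{p+1,\dots,p+k\}$ is an interval, then $\min I>p$, and triangularity gives $\Delta_{I,J}=\Delta_{[p]\cup I,\,[p+k]}>0$.

Otherwise let $x=\min J$ and $z=\max J$, and choose $y\notin J$ with $x<y<z$. Put $S=J\setminus\{x,z\}$ and $I'=I\setminus\{\min I\}$. Writing unions by juxtaposition, the three-term Plücker relation reads
$$\Delta_{I,Sxz}\,\Delta_{I',Sy}=\Delta_{I,Sxy}\,\Delta_{I',Sz}+\Delta_{I,Syz}\,\Delta_{I',Sx}.$$
The five minors other than $\Delta_{I,Sxz}=\Delta_{I,J}$ come earlier in the induction, so they are nonnegative. Since $I\ge J\ge Sxy$ and $I'\ge Sz\ge Sy$, the minors $\Delta_{I,Sxy}$, $\Delta_{I',Sz}$ and $\Delta_{I',Sy}$ are positive. Hence $\Delta_{I,J}>0$, and $l\in L$.

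So $UE^-\subset LE^+$, and applying $w$ gives the opposite inclusion. The reverse of $(E^-,uE^-,E^+)$ is $(E^+,lE^+,E^-)=w\cdot(E^-,(wlw)E^-,E^+)$, which is positive.

**Quadruples.** By Cauchy–Binet, $UU\subset U$. Hence
$$ULE^+=UUE^-\subset UE^-=LE^+.\tag{3}$$
Consider $(E^-,uE^-,uvE^-,E^+)$ with $u,v\in U$. Write $vE^-=lE^+$ with $l\in L$, and put $T=ul$. The quadruple is then $(E^-,TE^-,TE^+,E^+)$.

By (3), $T=l_1du_1$ with $l_1\in L$, $d$ diagonal and $u_1$ upper unitriangular. The leading principal minors of $T$ are positive by (2), so $d$ has positive diagonal entries. Since $T^{\mathsf T}\in UL$ as well, (3) gives $u_1^{\mathsf T}E^+=T^{\mathsf T}E^+\in LE^+$, so $u_1\in U$. Thus $du_1E^-\in UE^-$, and we can write $du_1E^-=l_2E^+$ with $l_2\in L$. The reversed quadruple is
$$(E^+,\ l_1E^+,\ l_1l_2E^+,\ E^-)=w\cdot\big(E^-,\ (wl_1w)E^-,\ (wl_1w)(wl_2w)E^-,\ E^+\big),$$
which is positive. $\square$
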